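\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\QSt}{\operatorname{QSt}}
\newcommand{\FSt}{\operatorname{FSt}}
\newcommand{\PSS}{\operatorname{PSS}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{Hyperbolic Periodic Orbits:\\ A Minkowski Theorem for Quantum Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

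The Fredholm theory begun by Hofer, Wysocki and Zehnder in \cite{HWZ} was built to support Floer theory, Gromov--Witten theory and symplectic field theory. A main use of these theories is to force periodic orbits of Hamiltonian systems. This paper concerns one of the basic questions of that kind: what does a Hamiltonian diffeomorphism with only finitely many periodic points look like? The following is known.\\

\noindent $\bullet$ On many closed symplectic manifolds there is no such map. This is the Conley conjecture, see \cite{SZ,GG2,GG3}. The conjecture fails for some monotone manifolds, as irrational rotations of $\C P^n$ show.\\

\noindent $\bullet$ Hofer and Zehnder conjectured in \cite{HZ} that such a map has no more fixed points than the Arnold conjecture requires. Shelukhin \cite{Sh1} proved the homological version for monotone manifolds with semisimple quantum cohomology.\\

\noindent $\bullet$ The periodic points of such a map are expected not to be hyperbolic. Ginzburg and G\"urel \cite{GG1} proved that a single hyperbolic periodic orbit forces infinitely many periodic orbits. They assume that the manifold $M^{2n}$ is monotone, has minimal Chern number at least $n/2+1$, and satisfies a relation in its quantum ring.\\

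We prove the following result, which requires no assumption on the Chern number or on the quantum ring (Theorem \ref{main} and Corollary \ref{infinite}).

\begin{quote}
{\it For every closed monotone symplectic manifold $M$ there is an integer $m$ with the following property. If all fixed points of a Hamiltonian diffeomorphism $\varphi$ of $M$ are hyperbolic, then $\varphi^m$ has more fixed points than $\varphi$. In particular, a Hamiltonian diffeomorphism of $M$ with finitely many periodic points has a periodic point which is not hyperbolic.}
\end{quote}

If the integral cohomology of $M$ has torsion or classes of odd degree, if $n$ is odd, or if the minimal Chern number is at least $2$, this follows by comparing indices, in the manner of \cite{GG2,GG3}. The new case is the remaining one, which already contains the monotone blow-ups of $\C P^2$. There the grading of Floer cohomology is compatible with a finite set of hyperbolic orbits, at every iterate.

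The obstruction we find is arithmetic. The integral quantum cohomology has a discriminant. In Section \ref{disc} we show, by means of Minkowski's theorem on number fields, that this discriminant is never $\pm1$. In Section \ref{power} we prove an inequality for the indices of the $p$-th iterates of fixed points, which hyperbolic points violate when the prime $p$ divides the discriminant. Section \ref{periodic} combines the two results and shows that one can take $m=2p$. For the one-point blow-up of $\C P^2$ the prime is $283$.

The index inequality rests on the equivariant pair-of-pants product of Seidel \cite{Se} and Shelukhin--Zhao \cite{ShZ}, and on the operators of Seidel and Wilkins \cite{SW}. The idea of comparing the leading term of this product with quantum Steenrod operations is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG} and to Shelukhin \cite{Sh2}. They used it to find holomorphic spheres, and it is carried to general symplectic manifolds in \cite{BSWX}. What we add is its application to the operator of an arbitrary nilpotent class, and the proof that a suitable class always exists.

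The result falls short of the main conjectures in the subject. We do not prove the Hofer--Zehnder conjecture, we do not show that one hyperbolic orbit suffices, and we do not treat manifolds which are not monotone. Polyfolds are not used. The argument needs integer counts, and in the monotone case these come from classical transversality.

\section{The Discriminant of a Monotone Manifold}\label{disc}

In this section we attach a ring of finite rank over $\Z$ to a monotone manifold and show that it is ramified at some prime.

Throughout the paper $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n>0$. It is {\bf monotone}, which means that $\omega=\lambda c_1$ on $\pi_2(M)$ for some $\lambda>0$.

\subsection{The Quantum Order}

Let $q$ be a variable of degree $2$. For $R=\Z$ or $R=\F_p$ we write
$$QH^*(M;R)=H^*(M;R)\otimes R[q,q^{-1}].$$
This group carries the small quantum product $*$, in which a sphere of class $A$ is counted with the weight $q^{c_1(A)}$, see \cite{MS}.

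\begin{defn}
The manifold $M$ is called {\bf even} if $H^*(M;\Z)$ is torsion-free and vanishes in odd degrees. In this case the {\bf quantum order} of $M$ is the ring $\cO=QH^0(M;\Z)$.
\end{defn}

By the universal coefficient theorem, $M$ is even if and only if $H^*(M;\F_\ell)$ vanishes in odd degrees for every prime $\ell$. The ring $\cO$ is commutative and unital, and
$$\cO/p\cO=QH^0(M;\F_p).$$
Setting $q=1$ identifies $\cO$ with $H^*(M;\Z)$ as an abelian group. Evaluation on the fundamental class therefore defines an additive map $\int:\cO\to\Z$. A three-point invariant of a nonzero class vanishes if one of its arguments is the unit. Consequently,
\begin{equation}\label{pairing}
\int a*b=\int a\cup b\qquad\text{for all } a,b\in H^*(M;\Z).
\end{equation}

\begin{defn}
Let $M$ be even and let $e_1,\dots,e_r$ be a basis of $\cO$ over $\Z$. The {\bf discriminant} of $M$ is the integer
$$\Delta(M)=\det\bigl(\operatorname{tr}(e_i*e_j)\bigr),$$
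where $\operatorname{tr}(a)$ is the trace of multiplication by $a$. A prime is called {\bf ramified} if it divides $\Delta(M)$.
\end{defn}

The discriminant does not depend on the basis. If it vanishes, then every prime is ramified.

\subsection{Existence of Ramified Primes}

Minkowski's theorem says that every number field other than $\Q$ has a discriminant different from $\pm1$, see \cite[Chapter III, \S2]{N}. Here is its counterpart for quantum cohomology.

\begin{thm}[{\bf Minkowski Theorem for Quantum Cohomology}]\label{mink}
If $M$ is even, then $\Delta(M)\neq\pm1$. Hence there is a ramified prime. For every ramified prime $p$ there exists $y\in QH^0(M;\F_p)$ with
$$y\neq0\quad\text{and}\quad y*y=0.$$
\end{thm}

\begin{proof}
Suppose that $\Delta(M)=\pm1$. The trace form of $\cO\otimes\Q$ is then nondegenerate. A nilpotent element lies in the kernel of the trace form, so $\cO\otimes\Q$ is reduced. It is therefore a product $K_1\times\dots\times K_s$ of number fields. The elements of $\cO$ are integral over $\Z$. Hence $\cO$ is a subring of some finite index $f$ in the product of the rings of integers of the $K_i$, and
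$$\Delta(M)=f^2\prod_{i=1}^s\operatorname{disc}(K_i).$$
It follows that $f=1$ and that $\operatorname{disc}(K_i)=\pm1$ for all $i$. By Minkowski's theorem $K_i=\Q$ for all $i$. Thus $\cO$ is isomorphic as a ring to $\Z\times\dots\times\Z$, and in particular
$$a*a-a\in2\cO\qquad\text{for every }a\in\cO.$$
We apply this to the class $a\in H^{2n}(M;\Z)$ dual to a point. Since $n>0$ we have $a\cup a=0$, and \eqref{pairing} gives
$$\int(a*a-a)=0-1=-1.$$
This number is odd, which is a contradiction.

Now let $p$ be ramified. Then the trace form of $\cO/p\cO$ is degenerate. A reduced finite commutative $\F_p$-algebra is a product of finite fields and has a nondegenerate trace form. So $\cO/p\cO$ contains a nonzero nilpotent element. We take for $y$ its last nonzero power.
\end{proof}

\begin{examp}\label{examples}
For $\C P^{n}$ we have $\cO=\Z[h]/(h^{n+1}-1)$, so that $\Delta=\pm(n+1)^{n+1}$.

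Let $M$ be the monotone one-point blow-up of $\C P^2$, and let $e$ and $f$ be dual to the exceptional curve and to the fiber of the ruling. At $q=1$ the quantum relations are $f*f=e$ and $e*(e+f)=1$. Hence $\cO=\Z[f]/(f^4+f^3-1)$ and $\Delta(M)=-283$.
\end{examp}

\section{Power Operations and Iterated Orbits}\label{power}

The purpose of this section is to show that a nilpotent class in characteristic $p$ restricts the indices of $p$-fold iterated orbits. We first fix conventions and quote the results we need.

\subsection{Floer Cohomology}

Let $H:S^1\times M\to\mathbb R$ be a Hamiltonian with time-one map $\varphi$. The Hamiltonian $H^k(s,x)=kH(ks,x)$ generates $\varphi^k$. We denote by $\cP_k(H)$ the set of fixed points of $\varphi^k$ whose $k$-periodic orbit is contractible. Then
$$\cP_k(H)=\cP_1(H^k)\subset\cP_{kl}(H).$$
We call $H$ {\bf nondegenerate} if $1$ is not an eigenvalue of $d\varphi(x)$ for any $x\in\cP_1(H)$. A fixed point $x$ of $\varphi^k$ is {\bf hyperbolic} if $d\varphi^k(x)$ has no eigenvalue on the unit circle.

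A capped orbit $\bar x$ of a nondegenerate Hamiltonian has a Conley--Zehnder index $\mu(\bar x)$, a degree $|\bar x|=n-\mu(\bar x)$ and an action $\cA(\bar x)$. Its $k$-th iterate $\bar x^k$ has the action $k\cA(\bar x)$.

We fix a prime $p$ and put $\Lambda=\F_p[q,q^{-1}]$. The Floer complex $CF^*(H)$ is a free graded $\Lambda$-module with one generator $\bar x$ for each $x\in\cP_1(H)$. A change of capping multiplies the generator by a power of $q$. Signs are chosen so that the differential increases the action and
$$\cA(q^j\bar x)=\cA(\bar x)+\lambda j.$$
There is a $\Lambda$-linear isomorphism of degree zero
$$\PSS:QH^*(M;\F_p)\to HF^*(H),$$
see \cite{MS}. On $QH^*(M;\F_p)$, and on the Morse complex which computes it, a term containing $q^j$ is given the action $\lambda j$.

\begin{defn}
Assume that $H$ and $H^k$ are nondegenerate. The {\bf index defect} of $x\in\cP_1(H)$ is the integer
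$$\delta_k(x)=\mu(\bar x^k)-k\mu(\bar x).$$
\end{defn}

The defect does not depend on the capping. The index of a hyperbolic orbit equals its mean index, which is homogeneous under iteration, see \cite{SZ}. Therefore
\begin{equation}\label{hyp}
\delta_k(x)=0\quad\text{for all $k$ if $x$ is hyperbolic.}
\end{equation}

\subsection{Equivariant Operations}

The cohomology of $B\Z/p$ with coefficients in $\F_p$ has the basis $t^j,\ t^j\theta$ with $j\geq0$, where $|t|=2$ and $|\theta|=1$. If $p=2$, then $\theta^2=t$. The variables $t$ and $\theta$ do not affect the action.

From now on $M$ is even in this section, and we abbreviate $QH^*(M;\F_p)$ by $QH$. The first result we quote is from \cite[Section 1]{SW}. Since $M$ is even, it involves neither signs nor the variable $\theta$.

\begin{thm}[Seidel--Wilkins]\label{SW}
To every homogeneous $a\in QH$ there belongs a $\Lambda[[t]]$-linear endomorphism $Q\Sigma_a$ of $QH[[t]]$ of degree $p|a|$. It is additive in $a$, satisfies $Q\Sigma_{qa}=q^pQ\Sigma_a$, and has the following properties.
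\begin{itemize}
\item[(1)] $Q\Sigma_a\circ Q\Sigma_b=Q\Sigma_{a*b}$ and $Q\Sigma_1=\mathrm{id}$.
\item[(2)] Modulo $t$, the map $Q\Sigma_a$ is quantum multiplication by $a^{*p}$.
\item[(3)] If $a,b\in H^*(M;\F_p)$, then $Q\Sigma_a(b)$ contains no negative power of $q$.
\end{itemize}
\end{thm}

The {\bf quantum Steenrod operation} is $\QSt(a)=Q\Sigma_a(1)$. By (1),
\begin{equation}\label{cartan}
Q\Sigma_a(\QSt(b))=\QSt(a*b).
\end{equation}

Assume next that $H$ and $H^p$ are nondegenerate. The {\bf equivariant Floer complex} of $H^p$ is
$$CF^*_{\eq}(H^p)=CF^*(H^p)[[t]]\oplus\theta\,CF^*(H^p)[[t]].$$
Its differential is $\Lambda[[t]]$-linear of degree one, and its cohomology is denoted by $HF^*_{\eq}(H^p)$. The equivariant pair-of-pants product $\wp$ gives the operation
$$\FSt:HF^k(H)\to HF^{pk}_{\eq}(H^p),\qquad[c]\mapsto[\wp(c\otimes\dots\otimes c)].$$
We use the following known properties.

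\begin{thm}\label{pants}
Let $H$ and $H^p$ be nondegenerate.
\begin{itemize}
\item[(1)] The equivariant PSS map
$$\Psi:QH[[t]]\oplus\theta\,QH[[t]]\to HF^*_{\eq}(H^p)$$
is a $\Lambda[[t]]$-linear isomorphism of degree zero. Both $\Psi$ and $\Psi^{-1}$ are induced by cochain maps which lower the action by at most a constant.
\item[(2)] $\FSt\circ\PSS=\Psi\circ\QSt$.
\item[(3)] Let $\bar x$ be a capped orbit of $H$ for which $w=\frac12(p|\bar x|-|\bar x^p|)$ is an integer. Then
$$\wp(\bar x\otimes\dots\otimes\bar x)=c\,t^{w}\bar x^p+\dots,$$
where $c\in\F_p$ is nonzero and all other terms have action strictly greater than $p\cA(\bar x)$.
\end{itemize}
\end{thm}

\begin{rem}
For $p=2$, statement (3) is due to Seidel \cite{Se}, and (1) and (2) are due to Wilkins \cite{W}. An account for closed monotone manifolds is given in \cite{CGG}. For odd $p$, statement (3) is the local product isomorphism of Shelukhin and Zhao \cite{ShZ}, which is used in the monotone setting in \cite{Sh1}. The equivariant PSS maps and the identity (2) are constructed for all primes in \cite{BX}.

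The maps in (1) count discs in the two possible directions. In the monotone case they are inverse to each other by the usual gluing argument. The spheres obtained by gluing two discs are those counted by $Q\Sigma_1=\mathrm{id}$. The bound on the action is the energy identity for these discs. It does not depend on the power of $t$, because the Hamiltonian terms are uniformly bounded.
\end{rem}

\subsection{The Index Inequality}

We can now prove the main result of this section.

\begin{thm}[{\bf Index Inequality}]\label{inequality}
Let $M$ be even and let $p$ be a prime. Assume that $H$ and $H^p$ are nondegenerate, that $\cP_p(H)=\cP_1(H)$, and that all capped orbits of $H$ have even degree. Let $y\in QH^0(M;\F_p)$ be nonzero, and suppose that $Q\Sigma_y$ is divisible by $t^\nu$. Then there are points $x,x'\in\cP_1(H)$ with
$$\delta_p(x')-\delta_p(x)\geq2\nu.$$
In particular, if $p$ is ramified, then $\delta_p$ is not constant on $\cP_1(H)$.
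\end{thm}

\begin{proof}
We write all operations as matrices of polynomials in the variable $z=t/q$, which has degree zero, and then compare leading terms.

Let $\cP_1(H)=\{x_1,\dots,x_r\}$ and choose cappings $\bar x_i$. The differential of $CF^*(H)$ vanishes by parity, so $r=\dim H^*(M;\F_p)$. The complex $CF^*(H^p)$ has the $r$ generators $\bar x_i^p$, and its cohomology is isomorphic to $QH$. Hence its differential vanishes as well, and the degrees $|\bar x_i^p|$ are even. We introduce the generators of degree zero
$$\xi_i=q^{-|\bar x_i|/2}\,\bar x_i,\qquad\eta_i=q^{-|\bar x_i^p|/2}\,\bar x_i^p$$
and the integers
\begin{equation}\label{w}
w_i=\tfrac12\bigl(p|\bar x_i|-|\bar x_i^p|\bigr)=\tfrac12\bigl((p-1)n+\delta_p(x_i)\bigr).
\end{equation}
With $\alpha_i=p\cA(\xi_i)/\lambda$ we obtain
\begin{equation}\label{action}
\cA(z^l\eta_j)=\lambda(\alpha_j+w_j-l).
\end{equation}

In each degree, $CF^*_{\eq}(H^p)$ is a free $\F_p[[z]]$-module of rank $r$. In degree zero a basis is $\eta_1,\dots,\eta_r$. By Theorem \ref{pants}(1), the cohomology in degree zero also has rank $r$. Since $\F_p[[z]]$ is an integral domain, the differentials into and out of degree zero must vanish. Thus
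$$HF^0(H)=\bigoplus_i\F_p\,\xi_i,\qquad HF^0_{\eq}(H^p)=\bigoplus_i\F_p[[z]]\,\eta_i.$$

By Theorem \ref{pants}(2), the map $\FSt$ is additive and satisfies $\FSt(qb)=q^p\FSt(b)$. In degree zero it is therefore given by a matrix $P$,
$$\FSt(\xi_i)=\sum_jP_{ji}(z)\,\eta_j.$$
By Theorem \ref{pants}(3), this sum contains the term $c_iz^{w_i}\eta_i$ with $c_i\neq0$, and every other term has action greater than $\lambda\alpha_i$. In view of \eqref{action}, the entries of $P$ are polynomials and
\begin{equation}\label{leading}
\begin{gathered}
P_{ii}=c_iz^{w_i}+\text{terms of lower degree},\\
\deg P_{ji}<w_j+\alpha_j-\alpha_i\quad\text{for }j\neq i.
\end{gathered}
\end{equation}

Let $Y$ be the matrix of $\PSS\circ(y*{})\circ\PSS^{-1}$ in the basis $(\xi_i)$. Its entries lie in $\F_p$, and $Y\neq0$ because $y*1=y$. Let $S$ be the matrix of $\Psi\circ Q\Sigma_y\circ\Psi^{-1}$ in the basis $(\eta_i)$. From \eqref{cartan} and Theorem \ref{pants}(2) we get
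\begin{equation}\label{intertwine}
SP=PY.
\end{equation}

We claim that the entries of $S$ are polynomials. Choose a basis of $QH^0(M;\F_p)$. It is also a basis over $\F_p[[z]]$ of the part of degree zero of $QH[[t]]\oplus\theta\,QH[[t]]$. Multiplication by $z$ lowers the action by $\lambda$. The bound in Theorem \ref{pants}(1) therefore shows that the matrices of $\Psi$ and $\Psi^{-1}$ contain only finitely many powers of $z$. The same holds for $Q\Sigma_y$, since by Theorem \ref{SW}(3) the powers of $q$ which occur in it are bounded below. This proves the claim. By assumption, $S$ is moreover divisible by $z^\nu$.

By Lemma \ref{matrix} below, some entry $S_{ji}$ contains the monomial $z^{w_j-w_i}$ with a nonzero coefficient. Hence $w_j-w_i\geq\nu$, and \eqref{w} gives
$$\delta_p(x_j)-\delta_p(x_i)\geq2\nu.$$

Finally, let $p$ be ramified and take $y$ from Theorem \ref{mink}. Then $y^{*p}=0$, so $Q\Sigma_y$ is divisible by $t$ according to Theorem \ref{SW}(2). The inequality holds with $\nu=1$, and $\delta_p$ is not constant.
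\end{proof}

It remains to supply the lemma.

\begin{lem}\label{matrix}
Let $\alpha_1,\dots,\alpha_r$ be real numbers and let $w_1,\dots,w_r$ be integers. Let $P$ and $S$ be $r\times r$ matrices over $\F_p[z]$, and let $Y$ be a nonzero $r\times r$ matrix over $\F_p$. Assume that \eqref{leading} holds with all $c_i\neq0$, and that \eqref{intertwine} holds. Then there are $i$ and $j$ such that $z^{w_j-w_i}$ has a nonzero coefficient in $S_{ji}$.
\end{lem}

\begin{proof}
Put $\beta_j=\alpha_j+w_j$. We give a monomial $z^l$ in the position $(j,i)$ the weight
$$
\begin{array}{ll}
l+\alpha_i-\alpha_j&\text{in }Y,\\
l+\beta_i-\beta_j&\text{in }S,\\
l+\alpha_i-\beta_j&\text{in }P,\ PY\text{ and }SP.
\end{array}
$$
The weights add when the products $PY$ and $SP$ are formed. For a nonzero matrix $X$ let $X^{\tp}$ be the sum of its terms of largest weight. This is well defined because there are only finitely many terms.

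Condition \eqref{leading} says that $P^{\tp}$ is the diagonal matrix $D$ with the entries $c_iz^{w_i}$. Multiplication by $D$ from either side is injective. Hence $(PY)^{\tp}=DY^{\tp}\neq0$. By \eqref{intertwine} we have $S\neq0$, and so $(SP)^{\tp}=S^{\tp}D$. We conclude that
$$S^{\tp}D=DY^{\tp}.$$
Choose a position $(j,i)$ at which $Y^{\tp}$ does not vanish. Then
$$S^{\tp}_{ji}=c_jc_i^{-1}\,Y_{ji}\,z^{w_j-w_i}\neq0,$$
and this is one of the terms of $S_{ji}$.
\end{proof}

The inequality can be an equality. For $M=S^2$ the prime $2$ is ramified. The two fixed points of a small rotation have the defects $\delta_2=1$ and $\delta_2=-1$.

\section{Periodic Points}\label{periodic}

We now put the two previous sections together. We then show by an example that an unramified prime cannot take the place of a ramified one.

\subsection{Forcing of New Periodic Points}

\begin{defn}
If $M$ is even, we put $m(M)=2p$, where $p$ is the smallest ramified prime. If $M$ is not even, we put $m(M)=2$. We call $m(M)$ the {\bf forcing period} of $M$.
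\end{defn}

By Theorem \ref{mink}, the forcing period is defined for every closed monotone symplectic manifold.

\begin{thm}\label{main}
Let $M$ be a closed monotone symplectic manifold and let $m=m(M)$. If $H$ is a Hamiltonian for which all points of $\cP_1(H)$ are hyperbolic, then
$$\cP_1(H)\subsetneq\cP_m(H).$$
If all fixed points of the time-one map $\varphi$ are hyperbolic, then $\varphi^m$ has a fixed point which is not fixed by $\varphi$. For even $M$, both statements hold with $m=2p$ for every ramified prime $p$.
\end{thm}

\begin{proof}
Suppose that $\cP_m(H)=\cP_1(H)$. Since $m$ is even, we also have $\cP_2(H)=\cP_1(H)$. Iterates of hyperbolic points are hyperbolic, so $G=H^2$ and $H^m$ are nondegenerate. By \eqref{hyp},
$$|\bar x^2|=n-2\mu(\bar x).$$
Thus all generators of the Floer complex of $G$ have the parity of $n$. By the PSS isomorphism, $H^*(M;\F_\ell)$ is concentrated in degrees of this parity for every prime $\ell$. Since $H^0(M;\F_\ell)\neq0$, the number $n$ is even. So $M$ is even, and all capped orbits of $G$ have even degree.

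It follows that $m=2p$ with a ramified prime $p$. We have $G^p=H^m$ and $\cP_p(G)=\cP_1(G)$. Theorem \ref{inequality} applies to $G$ and shows that $\delta_p$ is not constant on $\cP_1(G)$. This contradicts \eqref{hyp} and proves the first statement.

For the second statement, suppose that all fixed points of $\varphi$ are hyperbolic and that $\varphi^m$ has no other fixed point. Then $H^m$ is nondegenerate. At each $x\in\cP_m(H)$ the map $d\varphi^m(x)$ is the square of a hyperbolic symplectic matrix. Therefore $\det(1-d\varphi^m(x))$ has the sign $(-1)^n$, and all capped orbits of $H^m$ have the same parity. As before, this parity is even. The Floer complex of $H^m$ with coefficients in a local system has generators in the same degrees, and it computes the homology of $M$ with these coefficients. For the group ring $\F_2[\pi_1(M)]$, and for every module $V$ over it, we thus obtain $H_1(M;V)=0$.

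Let $\Gamma\subset\pi_1(M)$ be a finite cyclic subgroup and let $\ell$ be a prime. The same argument over $\F_\ell$, applied to the permutation module $V=\F_\ell[\pi_1(M)/\Gamma]$, gives $H_1(\Gamma;\F_\ell)=H_1(M;V)=0$. Since $\ell$ is arbitrary, $\Gamma$ is trivial. So $\pi_1(M)$ is torsion-free, and a $1$-periodic orbit whose $m$-th iterate is contractible is itself contractible. Hence $\cP_m(H)=\cP_1(H)$, which contradicts the first statement.
\end{proof}

\begin{cor}\label{infinite}
Let $\varphi$ be a Hamiltonian diffeomorphism of a closed monotone symplectic manifold. If all contractible periodic orbits of $\varphi$ are hyperbolic, then there are infinitely many of them.

Consequently, if $\varphi$ has finitely many periodic points, then one of them is not hyperbolic. If in addition all iterates of $\varphi$ are nondegenerate, then this point has a Floquet multiplier $e^{2\pi i\vartheta}$ with $\vartheta$ real and irrational.
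\end{cor}

\begin{proof}
We apply Theorem \ref{main} to $H^{m^j}$ for $j\geq0$ and obtain
$$\cP_1(H)\subsetneq\cP_m(H)\subsetneq\cP_{m^2}(H)\subsetneq\cdots.$$
This proves the first two assertions. A periodic point which is not hyperbolic has a multiplier on the unit circle. If all iterates are nondegenerate, this multiplier is not a root of unity.
\end{proof}

\subsection{The Role of the Ramified Primes}

Let $\ell$ be an odd prime. By Example \ref{examples}, it is the only ramified prime of $\C P^{\ell-1}$. The next result shows that no period prime to $\ell$ has the property stated in Theorem \ref{main}.

\begin{prop}
For every $K$ there is a Hamiltonian diffeomorphism $\varphi$ of $\C P^{\ell-1}$ whose fixed points are all hyperbolic, and such that $\varphi^k$ has the same fixed points as $\varphi$ for every $k\leq K$ prime to $\ell$.
\end{prop}

\begin{proof}
Let $\zeta=e^{2\pi i/\ell}$ and let $g$ be induced by $\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$. If $k$ is prime to $\ell$, the fixed points of $g^k$ are the $\ell$ coordinate points, and they are nondegenerate. Around each of them there are Darboux coordinates $u_1,\dots,u_{\ell-1}\in\C$ in which $g$ acts by $u_d\mapsto\zeta^du_d$. The quadratic function
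$$F(u)=\sum_{d=1}^{(\ell-1)/2}\operatorname{Re}(u_du_{\ell-d})$$
is invariant under $g$. Its linear Hamiltonian vector field has only nonzero real eigenvalues.

We cut off these functions, add them, and denote the resulting Hamiltonian flow by $\psi_\varepsilon$. The map $\varphi=g\circ\psi_\varepsilon$ fixes the coordinate points. At each of them the two linearizations commute, so the point is hyperbolic for $\varepsilon\neq0$. As $\varepsilon\to0$, the map $\varphi^k$ converges to $g^k$ in $C^1$. By nondegeneracy, for small $\varepsilon$ it has exactly $\ell$ fixed points for each of the finitely many $k$ in question.
\end{proof}

Monotonicity entered the argument at two places. It provides the equivariant operations by classical transversality. It also makes the quantum order a finite algebra over $\Z$, to which Minkowski's theorem applies. The work \cite{BX} supplies much of the first ingredient for general symplectic manifolds. We do not know a substitute for the second over the Novikov ring.

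\begin{thebibliography}{99}

\bibitem{BSWX} S. Bai, E. Shelukhin, N. Wilkins and G. Xu, Quantum Steenrod powers and Hamiltonian maps, arXiv:2607.25960.

\bibitem{BX} S. Bai and G. Xu, Integral Hamiltonian Floer theory: foundations, arXiv:2606.15847.

\bibitem{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, From pseudo-rotations to holomorphic curves via quantum Steenrod squares, Int. Math. Res. Not. (2022), arXiv:1909.11967.

\bibitem{GG1} V. L. Ginzburg and B. Z. G\"urel, Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms, Duke Math. J. 163 (2014), arXiv:1208.1733.

\bibitem{GG2} V. L. Ginzburg and B. Z. G\"urel, The Conley conjecture and beyond, Arnold Math. J. 1 (2015), arXiv:1411.7723.

\bibitem{GG3} V. L. Ginzburg and B. Z. G\"urel, Conley conjecture revisited, Int. Math. Res. Not. (2019), arXiv:1609.05592.

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, A general Fredholm theory I: a splicing-based differential geometry, J. Eur. Math. Soc. 9 (2007).

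\bibitem{HZ} H. Hofer and E. Zehnder, {\it Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and Symplectic Topology}, second edition, American Mathematical Society, 2012.

\bibitem{N} J. Neukirch, {\it Algebraic Number Theory}, Springer, 1999.

\bibitem{SZ} D. Salamon and E. Zehnder, Morse theory for periodic solutions of Hamiltonian systems and the Maslov index, Comm. Pure Appl. Math. 45 (1992).

\bibitem{Se} P. Seidel, The equivariant pair-of-pants product in fixed point Floer cohomology, Geom. Funct. Anal. 25 (2015), arXiv:1411.2639.

\bibitem{SW} P. Seidel and N. Wilkins, Covariant constancy of quantum Steenrod operations, J. Fixed Point Theory Appl. 24 (2022), arXiv:2102.06432.

\bibitem{Sh1} E. Shelukhin, On the Hofer--Zehnder conjecture, Ann. of Math. 195 (2022), arXiv:1905.04769.

\bibitem{Sh2} E. Shelukhin, Pseudo-rotations and Steenrod squares, J. Mod. Dyn. 16 (2020).

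\bibitem{ShZ} E. Shelukhin and J. Zhao, The $\Z/p\Z$-equivariant product-isomorphism in fixed point Floer cohomology, J. Symplectic Geom. 19 (2021), arXiv:1905.03666.

\bibitem{W} N. Wilkins, Quantum Steenrod squares and the equivariant pair-of-pants in symplectic cohomology, arXiv:1810.02738.

\end{thebibliography}

\end{document}
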